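\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathsf G}
\newcommand{\A}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\muss}{\mu_{\mathrm{ss}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Algebraic correlations in the NESS of a two-temperature mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two conserved fields on $\Z^d$ which interact through their total density and are kept at different temperatures. The dynamics has no drive and has all the symmetries of the lattice. In dimensions $d\le 3$ we prove that the pair correlation of its non-equilibrium stationary state (NESS) is asymptotic to an explicit multiple of $|x|^{-2d}$, and that the three-point function has a non-local scaling limit. In every dimension we prove that the third-order correlations are not summable. These effects had been predicted by perturbation theory. We assume no smallness of the interaction or of the temperature difference. Unless the model is linear or in equilibrium, the tails are present at all densities outside a discrete set.
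\end{abstract}

\maketitle

\section{Introduction}

In thermal equilibrium and away from phase transitions, short-range interactions produce short-range correlations. For a non-equilibrium stationary state (NESS) with a conservation law this is often false. Two mechanisms are classical: a current imposed at the boundary \cite{Spo83}, and spatial anisotropy \cite{GLMS,GLS}. Both are visible in the Gaussian theory of density fluctuations. If the dynamics is homogeneous and has all the symmetries of the lattice, that theory predicts a white noise.

Mixtures whose species are coupled to different thermostats \cite{GroJoa} are basic examples of isotropic systems out of equilibrium. Damman, D\'emery, Palumbo and Thomas \cite{DDPT} found that their pair correlation nevertheless decays like $|x|^{-2d}$. Metzger, Kafri, Kardar and Tailleur \cite{MKKT} explained this law within a theory of conserved fields with additive noise. They also predicted that the three-point structure factor is discontinuous at the origin, even for $d=1$. Related computations for conserved active systems appear in \cite{DCN}. These predictions rest on simulations and on expansions in the strength of the interaction, and as far as we know they have not been proved for any two-temperature mixture. The NESS is not explicit, and the equations for its correlations do not close. Moreover, the effect is too small to be seen in a central limit theorem: in a box of side $N$, the tail contributes a fraction $N^{-d}$ of the variance.

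In this article we prove both predictions, in dimensions $d\le3$, for a lattice Ginzburg--Landau mixture. The model consists of two harmonic fields coupled through a potential of their sum. The potential is only required to satisfy a convexity and regularity condition, and the temperatures are arbitrary. We obtain the pair correlation pointwise, with its exact amplitude, and we obtain the scaling limit of a three-point function. In every dimension, we show that the third-order correlations are not summable.

The proof has two parts. First we express the correlations of the NESS, exactly, as time integrals of correlations of an \emph{equilibrium} dynamics. For this we apply Duhamel's formula from the remote past, as is done in \cite{GJMM} for the Gaussian fluctuations of a reaction-diffusion model. That static tails reflect slow relaxation in time is a heuristic going back to \cite{GLMS}.

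Then we determine the long-time tail of the equilibrium dynamics for an observable orthogonal to the density. For several conservative dynamics, the variance of a local function is known to decay like $t^{-d/2}$, in some cases up to logarithms \cite{JLQY,LanYau,GuYan}. We need the next term, which mode-coupling theory predicts to come from the square of the density field \cite{Spo91}. The second-order Boltzmann--Gibbs principle of \cite{GonJar} makes this replacement for time averages, whereas we need it at a fixed time. Our tool is the method of flows of Jara and Menezes \cite{JarMen}, see also \cite{GJMM}, in which a local variable is spread over a large box at a cost given by the Green's function. We apply it in two variables at once, and we control the resulting second derivatives by the Bochner identity of Bakry and \'Emery \cite{BakEme}. This gains a full power of the Green's function in place of its square root, which is what the problem requires.

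\subsection*{Outline} Section \ref{s2} contains the model and the results. Section \ref{s3} deals only with the equilibrium dynamics: we prove the main lemma and deduce the long-time tail, Theorem \ref{tail}. In Section \ref{s4} we construct the NESS, derive the representation formula and prove Theorems \ref{t1}, \ref{t2} and \ref{t3}. Section \ref{s5} discusses the scope of the results. Two elementary estimates are left to the appendix.

\section{Model and statement of results}
\label{s2}

For a bond $b=(x,x+e_i)$ of $\Z^d$, let $\nabla_bf:=f(x+e_i)-f(x)$. Let $\nabla^*$ be the adjoint of $\nabla$, so that $\Delta=-\nabla^*\nabla$ is the discrete Laplacian. Fix $K>0$, a function $\Phi:\R\to\R$ and temperatures $T_1,T_2>0$. The \emph{two-temperature mixture} is the solution of
\begin{equation}
\label{model}
d\phi^\alpha_x=\Delta\big(K\phi^\alpha+\Phi'(\phi^1+\phi^2)\big)_x\,dt+\sqrt{2T_\alpha}\,(\nabla^*dW^\alpha)_x,\qquad \alpha=1,2,\quad x\in\Z^d,
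\end{equation}
where the $W^\alpha_b$ are independent Brownian motions. Both fields are conserved. If $T_1=T_2$, the dynamics is reversible for the Gibbs measures with one-site energy $\frac K2((\phi^1)^2+(\phi^2)^2)+\Phi(\phi^1+\phi^2)$. After rescaling the fields we can assume that
\[
T_1=1+\theta,\qquad T_2=1-\theta,\qquad \theta\in(-1,1).
\]

Let $V(s):=\frac K2s^2+\Phi(\sqrt2s)$. We assume throughout that \emph{$V$ is smooth, that $\inf V''>0$, and that each derivative of $V$ of order at least two is bounded}. An example is $\Phi(s)=c\log\cosh s$, with any $c>0$. The drift in \eqref{model} is then globally Lipschitz in $\ell^2(\Z^d,e^{-|x|})$. Hence \eqref{model} is well posed in this space, and its solution is the limit of the dynamics restricted to the bonds of a large box.

Define the \emph{density} $\psi:=(\phi^1+\phi^2)/\sqrt2$ and the \emph{composition} $\eta:=(\phi^1-\phi^2)/\sqrt2$. They satisfy
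\begin{equation}
\label{rot}
d\psi=\Delta V'(\psi)\,dt+\sqrt2\,\nabla^*dB,\qquad d\eta=K\Delta\eta\,dt+\sqrt2\,\nabla^*dB',
\end{equation}
where $B$ and $B'$ are families of standard Brownian motions with $d\la B_b,B'_{b'}\ra=\theta\,\delta_{bb'}dt$.

Fix $\rho\in\R$. Let $\nu$ be the product measure on $\R^{\Z^d}$ with marginals proportional to $e^{-V(s)+\lambda s}ds$, where $\lambda$ is chosen so that the mean is $\rho$. Let $\chi$ be the variance and $m_3$ the third central moment of this marginal, and put $\sigma:=1/\chi$. We use the one-site functions
\[
\xi(s):=s-\rho,\qquad \zeta(s):=V'(s)-\lambda,\qquad Q:=\zeta-\sigma\xi .
\]

\subsection*{Notation} For a one-site function $q$ we write $q_x:=q(\psi_x)$ and $q[f]:=\sum_xf(x)q_x$, and similarly $\eta[f]:=\sum_x f(x)\eta_x$. Test functions $f$ on $\Z^d$ decay faster than any power, and $|f|_2$ is the $\ell^2$ norm. The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\nu)$. The kernel of $e^{t\Delta}$ is $p_t$, and $\omega(k):=\sum_i2(1-\cos k_i)$ is the symbol of $-\Delta$. Constants $C$ may depend on $d,K,V,\rho$ and on any one-site functions involved.

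\subsection{Pair correlations} The following proposition identifies the NESS.

\begin{proposition}
\label{ness}
The process \eqref{model} has exactly one translation-invariant stationary law $\muss$ with finite second moments under which the spatial averages of $\psi$ and $\eta$ converge in $L^2$ to $\rho$ and $0$. Under $\muss$, the field $\psi$ has law $\nu$, and the $\eta_x$ are independent centered Gaussians of variance $1/K$.
\end{proposition}

Other values of the mean composition are obtained by adding a constant to $\eta$. From now on, $\E$ and $\Cov$ refer to $\muss$. Although $\psi$ and $\eta$ separately have product laws, their joint law is not explicit. Our main result describes its two-point function.

\begin{theorem}
\label{t1}
Let $d\le3$. For $x\ne0$ we have $\Cov(\phi^1_0,\phi^2_x)=0$ and
\[
\Cov(\phi^1_0,\phi^1_x)=-\Cov(\phi^2_0,\phi^2_x)=\frac{\mathcal A}{|x|^{2d}}+O\big(|x|^{-2d-1/3}\big),
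\]
where $|x|$ is the Euclidean norm and
\[
\mathcal A:=\frac{d!}{(2\pi)^d}\,\frac{\theta K\sigma^4m_3^2}{(K+\sigma)^2(2K+\sigma)}\Big(1+\frac{2K}{\sigma}\Big)^{d/2}.
\]
\end{theorem}

\begin{remark}
The amplitude vanishes if and only if $\theta m_3=0$. The moment $m_3$ is a real-analytic function of $\rho$, and it vanishes identically only if $\nu$ is Gaussian. Therefore, if $T_1\ne T_2$ and $\Phi$ is not a polynomial of degree at most two, then $\mathcal A\ne0$ for all $\rho$ outside a discrete set.
\end{remark}

\subsection{Three-point correlations} For $f\in C_c^\infty(\R^d)$ and $N\in\mathbb N$, let $f^N(x):=f(x/N)$ and $\hat f(k):=\int e^{-ik\cdot x}f(x)dx$.

\begin{theorem}
\label{t2}
Let $d\le3$. For all $f,g,h\in C_c^\infty(\R^d)$,
\[
\lim_{N\to\infty}\frac1{N^d}\E\big[\eta[f^N]\,\xi[g^N]\,\xi[h^N]\big]=\frac1{(2\pi)^{2d}}\iint\mathcal S(k,l)\,\hat f(-k-l)\,\hat g(k)\,\hat h(l)\,dk\,dl,
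\]
where
\[
\mathcal S(k,l):=\frac{2\theta\sigma^2m_3}{K+\sigma}\cdot\frac{|k|^2+|l|^2}{K|k+l|^2+\sigma(|k|^2+|l|^2)}.
\]
\end{theorem}

If $\theta m_3\ne0$, then $\mathcal S$ is homogeneous of degree zero and not constant. It is thus discontinuous at the origin, and its inverse Fourier transform has a non-zero tail, homogeneous of degree $-2d$ on $\R^{2d}$. This is the behavior predicted in \cite{MKKT}. A qualitative version holds in all dimensions.

\begin{theorem}
\label{t3}
Let $d\ge1$ and $\theta m_3\ne0$. Then
\[
\sum_{y,z\in\Z^d}\Big(\big|\E[\eta_0\xi_y\xi_z]\big|+\big|\E[\eta_0\zeta_y\xi_z]\big|\Big)=\infty .
\]
\end{theorem}

\section{The long-time tail}
\label{s3}

In this section we only consider the first equation in \eqref{rot}. It is reversible with respect to $\nu$. Let $P_t$ be its semigroup on $L^2(\nu)$ and $L$ its generator. Our estimates involve the function
\[
\eps(t):=\frac1t\int_0^t(1+s)^{-d/2}ds,\qquad \eps(0):=1.
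\]
For large $t$ it is of order $t^{-1/2}$ if $d=1$, of order $t^{-1}\log t$ if $d=2$, and of order $t^{-1}$ if $d\ge3$. Since $\eps(t)$ decreases and $t\eps(t)$ increases,
\begin{equation}
\label{epsfacts}
(1+t)^{-d/2}\le\eps(t)\le\eps(t/2)\le2\eps(t),\qquad \int_0^t\eps(s)ds\le Ct\,\eps(t)\log(2+t).
\end{equation}

\subsection{Integration by parts}

We call a function \emph{regular} if it depends on finitely many sites, is smooth, and grows at most polynomially together with each of its derivatives. Let $\partial_x:=\partial/\partial\psi_x$. Its adjoint in $L^2(\nu)$ is $\partial_x^*=\zeta_x-\partial_x$. The operators $\partial^*_x$ commute with each other, and
\begin{equation}
\label{comm}
\partial_y\partial_x^*=\partial_x^*\partial_y+\delta_{xy}V''(\psi_x).
\end{equation}
Put $\partial_b:=\partial_{x+e_i}-\partial_x$ for $b=(x,x+e_i)$. Then
\[
L=-\sum_b\partial_b^*\partial_b=\sum_{x,y}\Delta(x,y)\,\partial_x^*\partial_y .
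\]

A regular one-site function $q$ has \emph{order $j$} if $\la q_0,\xi_0^i\ra=0$ for $0\le i<j$. Integrating by parts, we find $\la\zeta_0,1\ra=0$, $\la\zeta_0,\xi_0\ra=1$ and $\la\zeta_0,\xi_0^2\ra=0$. Hence $Q$ has order $2$ and
\begin{equation}
\label{Qxi2}
\la Q_0,\xi_0^2\ra=-\sigma m_3 .
\end{equation}

If $q$ is centered, we solve Stein's equation $\partial^*q^\flat=q$, as in \cite{Ste}, by
\[
q^\flat(s):=e^{V(s)-\lambda s}\int_s^\infty q(u)e^{-V(u)+\lambda u}du=-e^{V(s)-\lambda s}\int_{-\infty}^s q(u)e^{-V(u)+\lambda u}du .
\]
These two formulas and the uniform convexity of $V$ show that $q^\flat$ grows at most polynomially. So do its derivatives, because $(q^\flat)'=\zeta q^\flat-q$. Moreover $\la q_0,\xi_0^i\ra=i\la q_0^\flat,\xi_0^{i-1}\ra$. Therefore, if $q$ has order $j\ge1$, then $q^\flat$ has order $j-1$.

\subsection{Smoothing inequalities}

For $j=0,1,2$, let $\la\cdot,\cdot\ra_{(j)}$ be the inner product associated with the norm
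\[
\|Y\|_{(j)}^2:=\sum_{i=0}^j\sum_{x_1,\dots,x_i}\|\partial_{x_1}\cdots\partial_{x_i}Y\|^2 .
\]

\begin{lemma}
\label{smooth}
For finite families of regular functions, $j=0,1$ and $t>0$,
\begin{align}
\Big\|\sum_x\partial_x^*Y_x\Big\|_{(j)}^2&\le C\sum_x\|Y_x\|_{(j+1)}^2,\label{S0}\\
\Big\|P_t\sum_b\partial_b^*Y_b\Big\|^2&\le\frac1t\sum_b\|Y_b\|^2,\label{S1}\\
\Big\|P_t\sum_{b,b'}\partial_b^*\partial_{b'}^*Y_{bb'}\Big\|^2&\le\frac1{t^2}\sum_{b,b'}\|Y_{bb'}\|^2.\label{S2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{comm},
\begin{equation}
\label{iso}
\Big\|\sum_x\partial_x^*Y_x\Big\|^2=\sum_x\la V''(\psi_x)Y_x,Y_x\ra+\sum_{x,y}\la\partial_yY_x,\partial_xY_y\ra .
\end{equation}
This gives \eqref{S0} for $j=0$. The case $j=1$ follows from it, since $\partial_y\sum_x\partial_x^*Y_x=\sum_x\partial_x^*\partial_yY_x+V''(\psi_y)Y_y$.

It suffices to prove \eqref{S1} and \eqref{S2} for the dynamics restricted to the bonds of a large box, because these semigroups converge strongly to $P_t$. For the rest of this proof, $P_t$, $L$, $\nabla$ and $\Delta$ refer to the box. Let $F$ be a smooth local function, bounded together with all its derivatives. Then $U:=P_tF$ has the same properties. Apply \eqref{iso} to $Y_x=\sum_y\Delta(x,y)\partial_yU$. If $D$ is the Hessian of $U$, the last sum in \eqref{iso} is the expectation of
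\[
\operatorname{tr}(\nabla^*\nabla D\,\nabla^*\nabla D)=\sum_{b,b'}(\partial_b\partial_{b'}U)^2 .
\]
Since $V''\ge0$, we obtain Bochner's inequality $\sum_{b,b'}\|\partial_b\partial_{b'}U\|^2\le\|LU\|^2$. By the spectral theorem,
\[
\sum_b\|\partial_bU\|^2=\la U,-LU\ra\le t^{-1}\|F\|^2,\qquad \|LU\|^2\le t^{-2}\|F\|^2 .
\]
The inequalities \eqref{S1} and \eqref{S2} are the duals of these bounds.
\end{proof}

By continuity, the lemma extends to square-summable families in the completion of the regular functions with respect to $\|\cdot\|_{(2)}$. All the families used below are of this kind.

\subsection{The main lemma}

Let $\G_t:=(1-t\Delta)^{-1}$, an operator on $\ell^2(\Z^d)$. Its kernel is $\G_t(x,y)=\int_0^\infty e^{-u}p_{ut}(x-y)du$, so that
\begin{equation}
\label{green}
0\le\G_t(x,y)\le\G_t(0,0)=\int_{[-\pi,\pi]^d}\frac1{1+t\omega(k)}\frac{dk}{(2\pi)^d}\le C\eps(t).
\end{equation}

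\begin{lemma}[Main lemma]
\label{main}
Let $q$ have order $2$ and let $r$ have order $3$. For all $t>0$, $f\in\ell^2(\Z^d)$ and $M\in\ell^2(\Z^d\times\Z^d)$,
\begin{align}
\|P_tq[f]\|&\le C\eps(t)^{1/2}|f|_2,\label{M1}\\
\|P_tr[f]\|&\le C\eps(t)|f|_2,\label{M2}\\
\Big\|P_t\sum_{y\ne z}M(y,z)q_y\xi_z\Big\|^2&\le C\eps(t)\Big(\eps(t)|M|_2^2+\sum_{y,z,z'}M(y,z)\G_t(z,z')M(y,z')\Big).\label{M3}
\end{align}
\end{lemma}

\begin{proof}
Let $\A_0:=\G_t$ and $\A_1:=\sqrt t\,\nabla\G_t$. Then
\[
1=\A_0+\sqrt t\,\nabla^*\A_1,\qquad \A_0^*\A_0+\A_1^*\A_1=\G_t .
\]
The first identity says that $\sqrt t\,\A_1\delta_x$ is a flow connecting $\delta_x$ to the probability measure $\G_t(\cdot,x)$. Letting these operators act on the index of a family $(Y_x)$, we get
\begin{equation}
\label{split}
\sum_x\partial_x^*Y_x=\sum_x\partial_x^*(\A_0Y)_x+\sqrt t\sum_b\partial_b^*(\A_1Y)_b .
\end{equation}
Apply $P_t$, and use \eqref{S0} for the first sum and \eqref{S1} for the second one. By the second identity,
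\begin{equation}
\label{one}
\Big\|P_t\sum_x\partial_x^*Y_x\Big\|^2\le C\sum_{x,x'}\G_t(x,x')\la Y_x,Y_{x'}\ra_{(1)} .
\end{equation}

Next we use \eqref{split} in both indices of $\sum_{y,z}\partial_y^*\partial_z^*Y_{yz}$. This produces four terms, involving $(\A_i\otimes\A_j)Y$ with $i,j\in\{0,1\}$. For $i=j=0$ we use \eqref{S0} twice. For $i\ne j$ we commute the bond operator to the left and use \eqref{S1}, followed by \eqref{S0}. For $i=j=1$ we use \eqref{S2}. In each case the powers of $t$ cancel. Adding the four bounds, we obtain
\begin{equation}
\label{two}
\Big\|P_t\sum_{y,z}\partial_y^*\partial_z^*Y_{yz}\Big\|^2\le C\sum_{y,y',z,z'}\G_t(y,y')\G_t(z,z')\la Y_{yz},Y_{y'z'}\ra_{(2)} .
\end{equation}

Consider two products of centered one-site functions, each taken over distinct sites. If the two sets of sites differ, the products are orthogonal for $\la\cdot,\cdot\ra_{(j)}$. Indeed, take a site which appears in only one of them. A derivative at that site kills the other product, and without such a derivative the centered factor integrates to zero.

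The functions $q^\flat$ and $r^{\flat\flat}$ are centered. Therefore \eqref{M1} follows from \eqref{one} with $Y_x=f(x)q^\flat_x$, and \eqref{M2} follows from \eqref{two} with $Y_{yz}=\delta_{yz}f(y)r^{\flat\flat}_y$.

To prove \eqref{M3}, write $\xi^\flat=\chi+v$, with $v$ centered, and let $M'(y,z):=M(y,z)\mathbf 1(y\ne z)$. For $y\ne z$,
\[
q_y\xi_z=\chi\,\partial_y^*\partial_z^*q_y^\flat+\partial_y^*\partial_z^*(q_y^\flat v_z).
\]
For $Y_{yz}=M'(y,z)q_y^\flat v_z$, only the terms with $\{y,z\}=\{y',z'\}$ contribute to \eqref{two}. By \eqref{green}, their sum is at most $C\eps(t)^2|M|_2^2$. For $Y_{yz}=M'(y,z)q_y^\flat$, only the terms with $y=y'$ contribute, and their sum is at most
\[
C\eps(t)\sum_{y,z,z'}M'(y,z)\G_t(z,z')M'(y,z').
\]
Since $\G_t$ is positive definite, we can replace $M'$ by $M$ here, at the price of a factor $2$ and of a diagonal term bounded by $C\eps(t)^2|M|_2^2$.
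\end{proof}

\subsection{The quadratic approximation}

For a symmetric kernel $H$, let
\[
S(H):=\sum_{y,z}H(y,z)(\xi_y\xi_z-\chi\delta_{yz}).
\]
If $\kappa_4$ is the fourth cumulant of $\psi_0$, then
\begin{equation}
\label{wick}
\la S(H),S(H')\ra=2\chi^2\sum_{y,z}H(y,z)H'(y,z)+\kappa_4\sum_yH(y,y)H'(y,y).
\end{equation}
For a test function $f$, define
\[
H_t^f(y,z):=\sum_xf(x)\,p_{\sigma t}(y-x)\,p_{\sigma t}(z-x).
\]
The function $y\mapsto H_t^f(y,y)$ is the convolution $f*p_{\sigma t}^2$. By Young's inequality and Lemma \ref{heat},
\begin{equation}
\label{Hbounds}
\begin{gathered}
|H_t^f|_2\le C(1+t)^{-d/4}|f|_2,\qquad |f*p_{\sigma t}^2|_2\le C(1+t)^{-d/2}|f|_2,\\
|\partial_t(f*p_{\sigma t}^2)|_2\le C(1+t)^{-1-d/2}|f|_2 .
\end{gathered}
\end{equation}

\begin{theorem}
\label{tail}
Let $\beta:=-\sigma^3m_3$. For every $t\ge0$ and every test function $f$,
\[
\Big\|P_tQ[f]-\frac\beta2S(H_t^f)\Big\|\le C\eps(t)\log(2+t)\,|f|_2 .
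\]
\end{theorem}

\begin{proof}
The bound is trivial for $t\le2$, so let $t>2$. Write $H_s=H_s^f$, and let $M_s$ be the Laplacian of $H_s$ in its first variable. We have
\[
\partial_y^*\xi_z=\sigma(\xi_y\xi_z-\chi\delta_{yz})+Q_y\xi_z,\qquad LS(H_s)=2\sum_{y,z}M_s(y,z)\,\partial_y^*\xi_z .
\]
The kernel $H_s$ is symmetric and solves the heat equation with diffusivity $\sigma$ in $(y,z)$. Hence $(L-\partial_s)S(H_s)=2\sum_{y,z}M_s(y,z)Q_y\xi_z$, and Duhamel's formula gives
\begin{equation}
\label{duh}
P_tS(H_0)-S(H_t)=2\int_0^tP_{t-s}\sum_{y,z}M_s(y,z)Q_y\xi_z\,ds .
\end{equation}

We start with the terms $y\ne z$. Denoting Fourier series by a hat,
\[
\widehat M_s(k,l)=-\omega(k)e^{-\sigma s(\omega(k)+\omega(l))}\hat f(k+l),
\]
so that $|\widehat M_s(k,l)|\le C(1+s)^{-1}|\hat f(k+l)|$. By Parseval's identity and \eqref{green}, for every $u>0$,
\[
|M_s|_2^2\le\frac{C|f|_2^2}{(1+s)^2},\qquad \sum_{y,z,z'}M_s(y,z)\G_u(z,z')M_s(y,z')\le\frac{C\eps(u)|f|_2^2}{(1+s)^2}.
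\]
By \eqref{M3}, the norm of the contribution of these terms to \eqref{duh} is at most
\[
C|f|_2\int_0^t\frac{\eps(t-s)}{1+s}\,ds\le C\eps(t)\log(2+t)|f|_2 .
\]
Here we split the integral at $t/2$ and used \eqref{epsfacts}.

We turn to the terms $y=z$. Let $w_s:=f*p_{\sigma s}^2$, and let $a:=Q\xi$, a centered one-site function. By symmetry, $\partial_sw_s(y)=2\sigma M_s(y,y)$. Thus the diagonal contributes $\chi\int_0^tP_{t-s}a[\partial_sw_s]\,ds$ to \eqref{duh}. By \eqref{Hbounds}, the integral over $[t/2,t]$ has norm at most $Ct^{-d/2}|f|_2$. On $[0,t/2]$ we integrate by parts:
\[
\int_0^{t/2}P_{t-s}a[\partial_sw_s]\,ds=-P_ta[f]+P_{t/2}a[w_{t/2}]+\int_0^{t/2}LP_{t-s}a[w_s]\,ds .
\]
For $s\le t/2$ the operator norm of $LP_{t-s}$ is at most $2/t$. By \eqref{Hbounds} again, the last two terms have norm at most $C\eps(t)|f|_2$. Altogether,
\[
\big\|P_t\big(S(H_0)+\chi a[f]\big)-S(H_t)\big\|\le C\eps(t)\log(2+t)|f|_2 .
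\]

Finally, $S(H_0)+\chi a[f]=q[f]$, where
\[
q:=\xi^2-\chi+\chi Q\xi=\chi(\zeta\xi-1)=\chi\,\partial^*\xi .
\]
This function has order $2$, and $\la q_0,\xi_0^2\ra=2\chi^2$. By \eqref{Qxi2}, the function $Q-\frac\beta2q$ has order $3$. Applying \eqref{M2} to it completes the proof.
\end{proof}

The error in Theorem \ref{tail} is of smaller order than $t^{-d/4}$ precisely when $d\le3$.

\begin{corollary}
\label{cor}
Let $d\le3$. For $t\ge1$ and test functions $f,g$,
\[
\Big|\la Q[f],P_tQ[g]\ra-\frac{\sigma^4m_3^2}2\sum_{x,y}f(x)g(y)\,p_{\sigma t}(x-y)^2\Big|\le Ct^{-d/2-1/5}|f|_2|g|_2 .
\]
\end{corollary}

\begin{proof}
Write the inner product as $\la P_{t/2}Q[f],P_{t/2}Q[g]\ra$ and apply Theorem \ref{tail} to both factors. The first sum in \eqref{wick} gives the main term, since $\beta^2\chi^2=\sigma^4m_3^2$. Let $e(t):=\eps(t)\log(2+t)$. By \eqref{Hbounds}, the other terms are bounded by
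\[
C\big(t^{-d}+t^{-d/4}e(t)+e(t)^2\big)|f|_2|g|_2 .
\]
For $d\le3$ we have $e(t)\le Ct^{-d/4-1/5}$, and the claim follows.
\end{proof}

\section{Stationary correlations}
\label{s4}

In this section $f_t:=e^{Kt\Delta}f$. For a test function $f$, Lemma \ref{heat} shows that $|f_t|_2\to0$ and that $|\Delta f_t|_2$ is integrable in $t$.

\subsection{Proof of Proposition \ref{ness}}

Let $(\psi(t);t\in\R)$ be the stationary solution of the first equation in \eqref{rot} with marginal $\nu$, constructed together with its noise $B$. Let $B''$ be a family of Brownian motions independent of $(\psi,B)$. Put $B':=\theta B+\sqrt{1-\theta^2}B''$ and
\begin{equation}
\label{eta}
\eta(t)[f]:=\sqrt2\int_{-\infty}^t\sum_b\nabla_bf_{t-s}\,dB'_b(s).
\end{equation}
This is a centered Gaussian variable of variance $2\int_0^\infty|\nabla f_s|_2^2ds=|f|_2^2/K$. The pair $(\psi,\eta)$ is a stationary solution of \eqref{rot}, and its one-time law has the required properties.

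For uniqueness we use a coupling argument in the style of Funaki and Spohn \cite{FunSpo}. Start two solutions of \eqref{rot} independently, from two laws as in the statement, and drive them with the same noise. Their difference $u_x(t)\in\R^2$ is translation invariant in law. It solves $\dot u=\Delta v$, where $u_x\cdot v_x\ge c|u_x|^2$ for some $c>0$ and $|v_x|\le C|u_x|$. Since $r\Delta\G_r=\G_r-1$,
\[
\frac r2\frac d{dt}E\big[u_0\cdot(\G_ru)_0\big]=-E[u_0\cdot v_0]+E\big[v_0\cdot(\G_ru)_0\big]\le-cE|u_0|^2+\delta_r .
\]
Both solutions are stationary and have the same deterministic spatial averages. Hence $\delta_r$ can be chosen independent of $t$ and, by the mean ergodic theorem, so that $\delta_r\to0$ as $r\to\infty$. The expectation on the left is bounded in $t$. Integrating in time, we get $\inf_tE|u_0(t)|^2\le\delta_r/c$ for every $r$. The infimum is therefore zero, and the two laws coincide. \qed

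\subsection{A representation formula}

\begin{proposition}
\label{rep}
For every test function $f$ and every $F\in L^2(\nu)$,
\[
\E\big[\eta[f]F(\psi)\big]=\frac{2\theta}{K+\sigma}\Big(\sigma\la\xi[f],F\ra-K\int_0^\infty\la P_tQ[\Delta f_t],F\ra\,dt\Big).
\]
\end{proposition}

\begin{proof}
The noise $B''$ is independent of $\psi$, so we can replace $B'$ by $\theta B$ in \eqref{eta}. Substitute $\sqrt2\,\nabla^*dB=d\psi-\Delta V'(\psi)ds$ and integrate by parts in time:
\[
\sqrt2\int_{-\infty}^0\sum_b\nabla_bf_{-s}\,dB_b(s)=\xi[f](\psi(0))+\int_0^\infty(K\xi-\zeta)[\Delta f_t](\psi(-t))\,dt .
\]
By reversibility, the conditional expectation of this variable given $\psi(0)$ is
\begin{equation}
\label{cond}
\xi[f]+\int_0^\infty P_t(K\xi-\zeta)[\Delta f_t]\,dt .
\end{equation}
On the other hand, $\frac d{dt}P_t\xi[f_t]=P_t(K\xi+\zeta)[\Delta f_t]$, so that
\[
\int_0^\infty P_t(K\xi+\zeta)[\Delta f_t]\,dt=-\xi[f].
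\]
It remains to insert in \eqref{cond} the identity
\[
K\xi-\zeta=\frac{K-\sigma}{K+\sigma}(K\xi+\zeta)-\frac{2K}{K+\sigma}Q . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Define
\[
\mathcal C(x):=\E[\eta_0\xi_x],\qquad R_t(x):=\la Q_0,P_tQ_x\ra .
\]
Both functions are even, by reflection symmetry. Since $\psi$ and $\eta$ have product laws, for $x\ne0$ we have
\[
\Cov(\phi^1_0,\phi^1_x)=-\Cov(\phi^2_0,\phi^2_x)=\mathcal C(x),\qquad\Cov(\phi_0^1,\phi_x^2)=0 .
\]

From $L\xi[g]=\sigma\xi[\Delta g]+Q[\Delta g]$ we obtain
\[
P_t\xi[g]=\xi[e^{\sigma t\Delta}g]+\int_0^tP_sQ[\Delta e^{\sigma(t-s)\Delta}g]\,ds .
\]
Take $g=\delta_x$. As $Q$ is orthogonal to $\xi$,
\[
\la P_tQ[\Delta p_{Kt}],\xi_x\ra=\int_0^t\big(\Delta^2p_{Ks+(K+\sigma)(t-s)}*R_s\big)(x)\,ds .
\]
The integrand is bounded by $C|\Delta p_{Kt}|_2|\Delta p_{\sigma(t-s)}|_2$, so we can integrate first over $t\in(s,\infty)$. Proposition \ref{rep} with $f=\delta_0$ then yields the exact formula
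\begin{equation}
\label{exact}
\mathcal C(x)=\frac{2\theta}{K+\sigma}\delta_{x0}+\frac{2\theta K}{(K+\sigma)^2}\int_0^\infty(\Delta p_{Ks}*R_s)(x)\,ds .
\end{equation}

Let $\mathfrak g_t(x):=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $D:=K+\sigma/2$. On functions defined on $\R^d$, the symbol $\Delta$ stands for the usual Laplacian. Apply Corollary \ref{cor} with $f=\Delta p_{Ks/2}$ and $g=p_{Ks/2}(\cdot-x)$, for which $|f|_2|g|_2\le Cs^{-1-d/2}$. Together with \eqref{llt}, this gives, for $s\ge1$ and uniformly in $x$,
\begin{equation}
\label{approx}
(\Delta p_{Ks}*R_s)(x)=\frac{\sigma^4m_3^2}{2}\,\frac{\Delta\mathfrak g_{Ds}(x)}{(8\pi\sigma s)^{d/2}}+O\big(s^{-d-6/5}\big).
\end{equation}

Let $\tau:=|x|^{2-1/50}$. The integral of the error over $(\tau,\infty)$ is $O(\tau^{-d-1/5})$, which is $O(|x|^{-2d-1/3})$ because $d\le3$. The integral of the left-hand side of \eqref{approx} over $(0,\tau)$ decays faster than any power of $|x|$, by Lemma \ref{local}. The same holds for the Gaussian term. Finally, an integration by parts in $s$ gives
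\[
\begin{split}
\int_0^\infty\frac{\Delta\mathfrak g_{Ds}(x)}{(8\pi\sigma s)^{d/2}}\,ds
&=\frac d{2D}\,(32\pi^2\sigma D)^{-d/2}\int_0^\infty s^{-d-1}e^{-|x|^2/4Ds}\,ds\\
&=\frac{d!}{(2\pi)^d\,2D}\Big(\frac{2D}\sigma\Big)^{d/2}|x|^{-2d}.
\end{split}
\]
Inserting these estimates in \eqref{exact} proves the theorem. \qed

\subsection{Proof of Theorem \ref{t2}}

Write $f_t^N:=e^{Kt\Delta}f^N$. For $t\le N^2$ we have $|\Delta f^N_t|_2\le|\Delta f^N|_2$, and for $t>N^2$ we use $|\Delta f^N_t|_2\le|\Delta p_{Kt}|_2\sum_x|f^N(x)|$. In every dimension this gives
\begin{equation}
\label{fN}
|\Delta f^N_t|_2\le C_fN^{d/2-2}(1+t/N^2)^{-1-d/4}.
\end{equation}

Apply Proposition \ref{rep} to $F=\xi[g^N]\xi[h^N]$, whose norm is $O(N^d)$. The first term is $\la\xi[f^N],F\ra=m_3\sum_xf^Ng^Nh^N$. In the second term we replace $P_tQ[\Delta f_t^N]$ by the quadratic function of Theorem \ref{tail}. By \eqref{wick}, the inner product of that function with $F$ is
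\[
\beta\chi^2\sum_x\Delta f^N_t\,(p_{\sigma t}*g^N)\,(p_{\sigma t}*h^N)+\frac{\beta\kappa_4}2\sum_x(\Delta f_t^N*p_{\sigma t}^2)\,g^Nh^N .
\]
By \eqref{Hbounds}, the second sum is $O(\eps(t)N^{d/2}|\Delta f^N_t|_2)$. After division by $N^d$, this sum and the error of the replacement contribute at most a constant times
\[
\int_0^\infty\eps(t)\log(2+t)\,|\Delta f_t^N|_2\,dt=O\big(N^{d/2}\eps(N^2)\log^2N\big),
\]
where we used \eqref{fN} and \eqref{epsfacts}. This tends to zero when $d\le3$.

In the first sum we put $t=N^2s$ and use dominated convergence, which is justified by \eqref{fN}. Since $\beta\chi^2=-\sigma m_3$, the limit in the theorem exists and equals
\[
\frac{2\theta\sigma m_3}{K+\sigma}\Big(\int fgh\,dx+K\int_0^\infty\!\!\int(\Delta\mathfrak g_{Ks}*f)(\mathfrak g_{\sigma s}*g)(\mathfrak g_{\sigma s}*h)\,dx\,ds\Big).
\]
The Fourier symbol of this trilinear form is
\[
\frac{2\theta\sigma m_3}{K+\sigma}\Big(1-\frac{K|k+l|^2}{K|k+l|^2+\sigma|k|^2+\sigma|l|^2}\Big)=\mathcal S(k,l),
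\]
which proves the theorem. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $\Gamma(y,z):=\E[\eta_0\xi_y\xi_z]$ and $\Gamma'(y,z):=\E[\eta_0\zeta_y\xi_z]$, and suppose that both are summable. We compute $\sum_{y,z}\Gamma(y,z)$ in two ways.

Apply It\^o's formula to $\eta_x\xi_y\xi_z$ and use stationarity. The covariation terms are constant multiples of centered variables, so they have mean zero. In Fourier variables we obtain
\[
K\omega(k+l)\widehat\Gamma(k,l)+\omega(k)\widehat{\Gamma'}(k,l)+\omega(l)\widehat{\Gamma'}(l,k)=0 .
\]
The transforms are continuous. Take $l=-k$, divide by $\omega(k)$ and let $k\to0$: this gives $\widehat{\Gamma'}(0,0)=0$. Doing the same with $l=0$ then gives $\sum_{y,z}\Gamma(y,z)=\widehat\Gamma(0,0)=0$.

Now fix $v\in\Z^d$ and $f\in C_c^\infty(\R^d)$ with $\int f^2=1$. Let
\[
F:=\sum_yf^N(y)(\xi_y\xi_{y+v}-\chi\delta_{v0}),
\]
whose norm is $O(N^{d/2})$. By summability, $N^{-d}\E[\eta[f^N]F]\to\sum_y\Gamma(y,y+v)$. We evaluate the same limit with Proposition \ref{rep}. We have $N^{-d}\la\xi[f^N],F\ra\to m_3\delta_{v0}$. By \eqref{M1} and \eqref{fN}, the time integral divided by $N^d$ is at most a constant times
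\[
\int_0^\infty\eps(N^2s)^{1/2}(1+s)^{-1-d/4}ds,
\]
which tends to zero. Therefore
\[
\sum_y\Gamma(y,y+v)=\frac{2\theta\sigma m_3}{K+\sigma}\,\delta_{v0}.
\]
Summing over $v$, we find that $\sum_{y,z}\Gamma(y,z)\ne0$, a contradiction. \qed

\section{Discussion}
\label{s5}

We have shown that a temperature difference between two conserved species can produce algebraic correlations without any spatial bias. In particular, for $d=1$ the reflection-symmetric, nearest-neighbor dynamics \eqref{model} has stationary correlations of order $x^{-2}$.

\subsection*{Origin of the exponent} Formula \eqref{exact} converts a tail in time into a tail in space. By Corollary \ref{cor}, $R_s$ is approximately a multiple of $p_{\sigma s}^2$. The integrand in \eqref{exact} is then of order $s^{-d-1}$ for $s\gtrsim|x|^2$, and it is negligible much earlier. This gives the exponent $2d$. The coefficient $\beta$ is the second derivative of $\lambda$ with respect to $\rho$. Hence the amplitude depends on the potential only through the equation of state, although $Q$ itself is a microscopic observable.

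\subsection*{The model} We use in an essential way that both species have the same harmonic constant and interact only through their sum. This makes the density an autonomous reversible process. Our theorems do not cover the Brownian particles simulated in \cite{DDPT,MKKT}, nor fields with a general potential of $(\phi^1,\phi^2)$. The sign of the tail depends on the model: here the hotter species is positively correlated, while in \cite{DDPT} the algebraic attraction acts between the cold particles.

\subsection*{Higher dimensions} For $d\ge4$, formula \eqref{exact} and Theorem \ref{tail} remain valid, but the error in the latter is no longer smaller than the main term. We have not proved the law $|x|^{-2d}$ in these dimensions, where our only lower bound is Theorem \ref{t3}.

\appendix

\section{Lemmas}

\begin{lemma}
\label{heat}
For $t\ge0$,
\[
p_t(x)\le C(1+t)^{-d/2},\qquad|p_t|_2\le C(1+t)^{-d/4},\qquad|\Delta p_t|_2\le C(1+t)^{-1-d/4}.
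\]
For $t\ge1$, uniformly in $x\in\Z^d$,
\begin{equation}
\label{llt}
(\Delta p_{Kt}*p_{\sigma t}^2)(x)=(8\pi\sigma t)^{-d/2}\Delta\mathfrak g_{(K+\sigma/2)t}(x)+O(t^{-d-2}).
\end{equation}
\end{lemma}

\begin{proof}
The first three bounds follow from $\hat p_t=e^{-t\omega}$, since $\omega(k)$ is comparable to $|k|^2$ on $[-\pi,\pi]^d$. The left-hand side of \eqref{llt} equals
\[
-\frac1{(2\pi)^{2d}}\iint_{[-\pi,\pi]^{2d}}\omega(k+l)\,e^{-t(K\omega(k+l)+\sigma\omega(k)+\sigma\omega(l))}e^{i(k+l)\cdot x}\,dk\,dl .
\]
As $\omega(k)=|k|^2+O(|k|^4)$, replacing $\omega$ by $|\cdot|^2$ and integrating over $\R^{2d}$ produces an error $O(t^{-d-2})$. The new integral is $(\Delta\mathfrak g_{Kt}*\mathfrak g_{\sigma t}^2)(x)$, and $\mathfrak g_{\sigma t}^2=(8\pi\sigma t)^{-d/2}\mathfrak g_{\sigma t/2}$.
\end{proof}

The next lemma uses the random walk representation of the linearized dynamics; see \cite{BodGra} for representations of this type.

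\begin{lemma}
\label{local}
For $t\ge0$ and $x\in\Z^d$,
\[
|(\Delta p_{Kt}*R_t)(x)|\le Ce^{-|x|_\infty/\sqrt{1+t}}.
\]
\end{lemma}

\begin{proof}
The derivative $u(t)$ of $\psi(t)$ with respect to the initial value at $x$ solves
\[
\dot u=\Delta\big(V''(\psi)u\big),\qquad u(0)=\delta_x .
\]
This is the forward equation of a walk which jumps from $y$ to each of its neighbors at rate $V''(\psi_y(t))$. Hence $u\ge0$ and, for $|\gamma|\le1$ and each coordinate $i$,
\[
\frac d{dt}\sum_ye^{\gamma y_i}u_y\le C\gamma^2\sum_ye^{\gamma y_i}u_y .
\]
Choosing $\gamma=\pm(1+t)^{-1/2}$, we get $u_0(t)\le Ce^{-|x|_\infty/\sqrt{1+t}}$. Since $Q'$ is bounded, $|\partial_xP_tQ_0|$ satisfies the same bound, and so does $|R_t(x)|=|\la Q^\flat_x,\partial_xP_tQ_0\ra|$. The same exponential moment computation for the simple random walk gives
\[
\sum_y|\Delta p_{Kt}(y)|e^{|y|_\infty/\sqrt{1+t}}\le C .
\]
The lemma follows by convolution.
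\end{proof}

\begin{thebibliography}{99}

\bibitem{BakEme} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, 177--206. Springer, 1985.

\bibitem{BodGra} T.~Bodineau and B.~Graham. Helffer--Sj\"ostrand representation for conservative dynamics. arXiv:1006.5622.

\bibitem{DDPT} P.~Damman, V.~D\'emery, G.~Palumbo and Q.~Thomas. Algebraic depletion interactions in two-temperature mixtures. \emph{Phys. Rev. Lett.} 133, 267103, 2024.

\bibitem{DCN} F.~De Luca, M.~E.~Cates and C.~Nardini. Generic nonlocal statistics of the stationary measure in conserved active systems. arXiv:2606.14483.

\bibitem{FunSpo} T.~Funaki and H.~Spohn. Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model. \emph{Comm. Math. Phys.} 185, 1--36, 1997.

\bibitem{GLMS} P.~L.~Garrido, J.~L.~Lebowitz, C.~Maes and H.~Spohn. Long-range correlations for conservative dynamics. \emph{Phys. Rev. A} 42, 1954, 1990.

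\bibitem{GonJar} P.~Gon\c calves and M.~Jara. Nonlinear fluctuations of weakly asymmetric interacting particle systems. \emph{Arch. Ration. Mech. Anal.} 212, 597--644, 2014.

\bibitem{GJMM} P.~Gon\c calves, M.~Jara, R.~Marinho and O.~Menezes. CLT for NESS of a reaction-diffusion model. arXiv preprint, 2022.

\bibitem{GLS} G.~Grinstein, D.-H.~Lee and S.~Sachdev. Conservation laws, anisotropy, and ``self-organized criticality'' in noisy nonequilibrium systems. \emph{Phys. Rev. Lett.} 64, 1927, 1990.

\bibitem{GroJoa} A.~Y.~Grosberg and J.-F.~Joanny. Nonequilibrium statistical mechanics of mixtures of particles in contact with different thermostats. \emph{Phys. Rev. E} 92, 032118, 2015.

\bibitem{GuYan} C.~Gu and L.~Yang. Relaxation to equilibrium of conservative dynamics II: non-gradient exclusion processes. arXiv:2509.20797.

\bibitem{JLQY} E.~Janvresse, C.~Landim, J.~Quastel and H.-T.~Yau. Relaxation to equilibrium of conservative dynamics I: zero-range processes. \emph{Ann. Probab.} 27, 325--360, 1999.

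\bibitem{JarMen} M.~Jara and O.~Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.

\bibitem{LanYau} C.~Landim and H.-T.~Yau. Convergence to equilibrium of conservative particle systems on $\Z^d$. \emph{Ann. Probab.} 31, 115--147, 2003.

\bibitem{MKKT} J.~Metzger, Y.~Kafri, M.~Kardar and J.~Tailleur. Generic long-range correlations in conserved nonequilibrium mixtures. arXiv:2606.14651.

\bibitem{Spo83} H.~Spohn. Long range correlations for stochastic lattice gases in a non-equilibrium steady state. \emph{J. Phys. A} 16, 4275--4291, 1983.

\bibitem{Spo91} H.~Spohn. \emph{Large Scale Dynamics of Interacting Particles}. Springer, 1991.

\bibitem{Ste} C.~Stein. \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics, 1986.

\end{thebibliography}

\end{document}
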